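\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{id}

\title{Deficiency-one mass-action systems: attracting dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to $C^1$-small errors, which flows occur on closed, normally attracting invariant manifolds of the mass-action systems covered by the Deficiency-One Theorem. The only restrictions are that there is at most one equilibrium and that its Jacobian determinant has the same sign as at a sink. Reversible, bimolecular, mass-conserving networks with one linkage class produce all such flows. In particular, they can have chaotic attractors and any number of stable limit cycles.
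\end{abstract}

\maketitle

\section{Introduction}

The deficiency of a chemical reaction network is a nonnegative integer that counts affine dependencies among its complexes. The dynamics of weakly reversible mass-action systems of deficiency zero is now understood: each positive stoichiometric class contains one equilibrium, which is locally stable \cite{HJ72,Fe87} and globally attracting (see \cite{An11} for one linkage class, and the recent preprints \cite{OA26,GC26} for the general case). Feinberg's Deficiency-One Theorem \cite{Fe87,Fe95} extends the existence and uniqueness of the equilibrium to a larger class, but says nothing about the other orbits. Which dynamics this class allows has remained an open problem.

It is known that the systems in this class are permanent \cite{GMS14,BH20,OA26} and that the equilibrium can be unstable \cite{Fe87}. Boros and Hofbauer constructed examples with centers and with up to three limit cycles \cite{BH24,BH22}, and studied bimolecular oscillators in \cite{BH23}. To our knowledge, it was not known whether chaos can occur, or whether the number of attractors is bounded. Without a condition on the deficiency, mass-action systems can imitate arbitrary polynomial systems \cite{Wi00,Pl24} and can be chaotic \cite{ST24}. Those constructions do not keep the deficiency small. Indeed, they also reproduce several equilibria, which the Deficiency-One Theorem forbids.

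Here we solve the problem for closed, normally attracting invariant manifolds, up to arbitrarily small errors. A flow occurs on such a manifold if it has no equilibrium, or just one whose Jacobian determinant has the same sign as at a sink. No other flows occur. The networks we construct are reversible, bimolecular and mass-conserving, and have a single linkage class.

The starting point is an idea from the work of Boros and Hofbauer on planar S-systems \cite{BH19}. They take the four monomials $z_i$ of such a system as coordinates. The growth rates become linear in $z$, and the single affine relation $c$ among the four exponent vectors becomes the equation $\prod z_i^{c_i}=1$ of the state space. A connected network of deficiency one is the same configuration in higher dimension. We use these coordinates both to find the obstruction and to design networks: the balance laws are linear in $z$, and the desired nonlinearity is built into the binomial relations. Realizing arbitrary flows on invariant manifolds is a method with a long history, see for instance \cite{Sm76,Po95}.

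Finally, we derive examples with many limit cycles and with hyperbolic chaotic attractors, and observe that a Lorenz attractor is impossible.

\section{Deficiency-one systems}\label{sec:systems}

A \emph{reaction network} on $n$ species is a directed graph whose vertices, the \emph{complexes}, are distinct vectors $y_1,\dots,y_m\in\mathbb{Z}_{\geq0}^n$. Its edges are the \emph{reactions}. Given rate constants $\kappa_{ij}>0$ on the edges, and $\kappa_{ij}=0$ otherwise, the \emph{mass-action system} is the ODE
\begin{align}\label{eq:ode}
\dot x=\sum_{i,j}\kappa_{ij}\,x^{y_i}(y_j-y_i)
\end{align}
on the open orthant $\R^n_+$. We call $\kappa_{ij}x^{y_i}$ the \emph{flux} of the reaction $y_i\to y_j$. Let $\mathcal S$ be the span of the vectors $y_j-y_i$ over all reactions. The sets $(x+\mathcal S)\cap\R^n_+$ are the \emph{positive stoichiometric classes}.

The connected components of the graph are the \emph{linkage classes}. The network is \emph{weakly reversible} if each of them is strongly connected. If there are $\ell$ linkage classes, the \emph{deficiency} is $\delta=m-\ell-\dim\mathcal S$. We say that the ODE~\eqref{eq:ode} is of \emph{deficiency-one type} if the network is weakly reversible, each linkage class has deficiency at most one, and these deficiencies add up to $\delta$. The last condition means that $\mathcal S$ is the direct sum of the corresponding subspaces of the linkage classes.

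\begin{theorem}[Deficiency-One Theorem \cite{Fe87,Fe95}]\label{thm:feinberg}
A system of deficiency-one type has exactly one equilibrium in each positive stoichiometric class.
\end{theorem}

Let $Y$ be the matrix with columns $y_i$, let $z_i=x^{y_i}$, and define the matrix $A$ by $(Az)_i=\sum_j(\kappa_{ji}z_j-\kappa_{ij}z_i)$. Thus $(Az)_i$ is the net flux into the complex $y_i$, and the ODE~\eqref{eq:ode} reads
\begin{align}\label{eq:monomial}
\dot x=YAz,\qquad\text{where }\prod_i z_i^{c_i}=1\text{ whenever }Yc=0.
\end{align}
For one linkage class, the vectors $c$ with $Yc=0$ and $\sum c_i=0$ form a space of dimension $\delta$.

Next we say what it means for a flow to occur in an ODE. Let $f$ be a $C^1$ vector field on an open subset of an affine space, with flow $\varphi_t$. Let $N$ be a closed (that is, compact and without boundary) invariant $C^1$ submanifold. Let $\nu_t(x)$ be the map induced by $D\varphi_t(x)$ on the quotient by the tangent bundle of $N$. The manifold $N$ is \emph{normally attracting} if there are $C,a>0$ with
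\begin{align}\label{eq:na}
\|\nu_t(x)\|\leq Ce^{-at}\min\bigl\{1,\ \|(D\varphi_t|_{T_xN})^{-1}\|^{-1}\bigr\}\quad\text{for all }x\in N,\ t\geq0 .
\end{align}
Such a manifold attracts a neighbourhood of itself, and it persists under perturbation, see Appendix~\ref{app}.

Throughout, $M$ is a closed smooth manifold of dimension $d\geq1$, not necessarily connected, and $F$ is a smooth vector field on $M$. We fix a $C^1$ norm for vector fields on $M$. We say that $f$ \emph{$\eps$-realizes} $F$ if there are a normally attracting invariant manifold $N$ and a smooth map $\pi$ from a neighbourhood of $N$ to $M$ such that $\pi|_N$ is a $C^1$ diffeomorphism onto $M$ and
\begin{align}\label{eq:Ftilde}
\widetilde F=(D\pi\, f)\circ(\pi|_N)^{-1}\quad\text{satisfies}\quad\|\widetilde F-F\|_{C^1}<\eps .
\end{align}
Note that $\widetilde F$ is of class $C^1$ and that $\pi$ conjugates the flow on $N$ to the flow of $\widetilde F$. For the ODE~\eqref{eq:ode}, these notions always refer to its restriction to a positive stoichiometric class.

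\section{Main results}\label{sec:main}

We begin with the obstruction. The nondegeneracy of the equilibrium goes back to Feinberg (see \cite{Fe19}). We include a proof, because we also need the sign.

\begin{lemma}\label{lem:det}
Let $x$ be a positive equilibrium of a system of deficiency-one type, and let $J:\mathcal S\to\mathcal S$ be the linearization at $x$. Then $\det(-J)>0$.
\end{lemma}
\begin{proof}
Products and quotients of vectors are taken componentwise. For $h\in\mathcal S$ put $w=Y^{\mathsf T}(h/x)$. By \eqref{eq:monomial}, we have $Jh=YA(zw)$. If $Az=0$, then $\sum\kappa_{ij}z_i(w_j^2-w_i^2)=0$, and hence
\begin{align}\label{eq:dirichlet}
w\cdot A(zw)=\sum_{i,j}\kappa_{ij}z_iw_i(w_j-w_i)=-\frac12\sum_{i,j}\kappa_{ij}z_i(w_j-w_i)^2 .
\end{align}

Suppose that $Jh=0$. We claim that $w$ is constant on each linkage class. Since $\mathcal S$ is a direct sum, the equations $YAz=0$ and $YA(zw)=0$ hold for each linkage class separately, and we restrict all vectors to one of them. Then $Az$ and $A(zw)$ belong to the space $\{c: Yc=0,\ \sum c_i=0\}$. This space has dimension at most one and is orthogonal to $w$.

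If $Az=0$, the claim follows from \eqref{eq:dirichlet}. Otherwise, $A(zw)=tAz$ for some $t\in\R$. By strong connectivity, the kernel of $A$ is spanned by a positive vector $\bar z$. Therefore $w=t\mathbf 1+t'g$ with $t'\in\R$ and $g=\bar z/z$. The vector $g$ is not constant, so
\begin{align*}
g\cdot Az=\sum_{i,j}\kappa_{ij}\bar z_i\Bigl(\frac{g_j}{g_i}-1\Bigr)>\sum_{i,j}\kappa_{ij}\bar z_i\log\frac{g_j}{g_i}=\log g\cdot A\bar z=0 .
\end{align*}
As $0=w\cdot Az=t'\,g\cdot Az$, we obtain $t'=0$. This proves the claim. It follows that $h/x$ is orthogonal to $\mathcal S$, so $\sum h_i^2/x_i=0$ and $h=0$. Thus $\det J\neq0$.

The rate constants on the given graph for which $x$ is an equilibrium form a convex set, and $\det J$ does not vanish on it. By weak reversibility, this set contains a point with $Az=0$. There, \eqref{eq:dirichlet} gives $(h/x)\cdot Jh<0$ for all nonzero $h\in\mathcal S$, and hence $\det(-J)>0$.
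\end{proof}

Theorem~\ref{thm:feinberg} and Lemma~\ref{lem:det} suggest the following condition on $F$.
\begin{itemize}
\item[(H)] $F$ has at most one zero, and if $x_0$ is a zero, then $\det(-DF(x_0))>0$.
\end{itemize}
Our main theorem says that this condition is sufficient. Its proof occupies Sections~\ref{sec:lag} and \ref{sec:proof}.

\begin{theorem}\label{thm:main}
Assume that $F$ satisfies (H), and let $\eps>0$. Then there is a reaction network such that
\begin{enumerate}[(i)]
\item it is reversible and has one linkage class and deficiency one,
\item each complex consists of exactly two molecules, and the open simplex $\{x>0:\sum x_i=1\}$ is a positive stoichiometric class, and
\item for a nonempty open set of rate constants, the mass-action system on this simplex $\eps$-realizes $F$.
\end{enumerate}
\end{theorem}

Together, the two results give the characterization announced in the introduction.

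\begin{corollary}\label{cor:char}
For a smooth vector field $F$ on a closed manifold, the following are equivalent.
\begin{enumerate}[(i)]
\item For every $\eps>0$, some system of deficiency-one type $\eps$-realizes $F$.
\item For every $\eps>0$, some reversible, bimolecular, mass-conserving system with one linkage class and deficiency one $\eps$-realizes $F$.
\item $F$ is a $C^1$-limit of smooth vector fields that satisfy (H).
\end{enumerate}
\end{corollary}
\begin{proof}
Theorem~\ref{thm:main} gives (iii) $\Rightarrow$ (ii), and (ii) $\Rightarrow$ (i) is trivial.

Assume (i), and let $\widetilde F$ be as in \eqref{eq:Ftilde}. By Theorem~\ref{thm:feinberg}, it has at most one zero. At a zero, $D\widetilde F$ is similar to the restriction of $J$ to the tangent space of $N$. By \eqref{eq:na}, the remaining eigenvalues of $J$ have negative real parts. Lemma~\ref{lem:det} therefore gives $\det(-D\widetilde F)>0$, so $\widetilde F$ satisfies (H). Since (H) is an open condition in the $C^1$ topology, smoothing $\widetilde F$ yields (iii).
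\end{proof}

Theorem~\ref{thm:main} describes the dynamics near $N$. We make no claim about orbits far from $N$, and the size of the network depends on $F$ and $\eps$.

\section{From flows to lag systems}\label{sec:lag}

By a \emph{lag system} we mean an ODE
\begin{align}\label{eq:lag}
\begin{split}
\dot\xi&=v,\qquad\text{where } v=\Psi(s)-\log\xi,\\
\theta\dot s_1&=v-s_1,\\
\theta\dot s_l&=s_{l-1}-s_l\quad\text{for }l=2,\dots,r,
\end{split}
\end{align}
for $\xi\in\R^k_+$ and $s=(s_1,\dots,s_r)\in\R^{kr}$. Here $\theta>0$, the logarithm is taken componentwise, and $\Psi:\R^{kr}\to\R^k$ is smooth. The function $\Psi$ is arbitrary, but it only sees delayed copies of the velocity $\dot\xi$. In particular, the ODE~\eqref{eq:lag} has exactly one equilibrium.

In this section we realize $F$ by a lag system, assuming (H). First, we embed $M$ so that the velocity determines the position.

\begin{lemma}\label{lem:veronese}
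There is an embedding $P:M\to\R^k_+$ such that the map $V=DP\,F:M\to\R^k$ has the following properties.
\begin{enumerate}[(i)]
\item $V$ is injective.
\item If $F(x)\neq0$, then $(h,h')\mapsto DP\,h+DV\,h'$ is injective on $T_xM\times T_xM$.
\end{enumerate}
\end{lemma}
\begin{proof}
Regard $M$ as a submanifold of a Euclidean space, and $F$ as a map into that space. For two vectors write $a\odot a'=aa'^{\mathsf T}+a'a^{\mathsf T}$. This matrix vanishes only if $a=0$ or $a'=0$. Let $P(x)$ be the vector $(x,xx^{\mathsf T})$, translated by a constant so that all its entries are positive on $M$. Then $V(x)=(F(x),\,x\odot F(x))$.

If $V(x)=V(x')$, then $F(x)=F(x')$ and $(x-x')\odot F(x)=0$. Hence either $x=x'$, or both points are zeros of $F$ and coincide by (H). This proves (i). For (ii), note that
\begin{align*}
DP\,h+DV\,h'=\bigl(h+DF\,h',\ x\odot(h+DF\,h')+h'\odot F(x)\bigr).
\end{align*}
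If this vanishes, then $h'\odot F(x)=0$. So $h'=0$, and then $h=0$.
\end{proof}

Next, we extend $V$ to an invertible vector field. The sign in (H) is used here.

\begin{lemma}\label{lem:extension}
There is a smooth vector field $Z$ on a neighbourhood of $P(M)$ in $\R^k_+$ such that
\begin{enumerate}[(i)]
\item $Z\circ P=V$, and the invariant manifold $P(M)$ is normally attracting,
\item the map $Z$ is a diffeomorphism onto an open subset of $\R^k$, and
\item the map $x\mapsto-DZ(P(x))$ from $M$ to $GL_k(\R)$ is homotopic to the constant map $I$, through smooth maps.
\end{enumerate}
\end{lemma}
\begin{proof}
We first construct linear maps $L_x:\R^k\to T_xM$, smooth in $x$, such that
\begin{align}\label{eq:L}
L\,DP=\id\quad\text{and}\quad L\,DV=-R,
\end{align}
where $R$ is an automorphism of $TM$ that is homotopic to the identity through automorphisms. If $F$ has no zero, take $R=\id$. Then $L$ exists by Lemma~\ref{lem:veronese}~(ii).

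Now let $x_0$ be the zero of $F$. Choose a smooth left inverse $L^0$ of $DP$, and put $R^0=-L^0DV$. At $x_0$ we have $DV=DP\,DF$, so $R^0(x_0)=-DF(x_0)$ has positive determinant. On a small coordinate ball around $x_0$, we may thus view $R^0$ as a map into the connected group $GL_d^+(\R)$. Hence there is a smooth homotopy $R^0_t$ on this ball from $R^0_0=\id$ to $R^0_1=R^0$. Let $\chi$ be a smooth function with values in $[0,1]$, supported in the ball and equal to $1$ near $x_0$. Put $R(x)=R^0_{\chi(x)}(x)$ in the ball and $R=\id$ elsewhere. Replacing $\chi$ by $t\chi$ gives a homotopy to the identity. The equations \eqref{eq:L} are solved by $L^0$ near $x_0$, and they have a smooth solution on $M\setminus\{x_0\}$ by Lemma~\ref{lem:veronese}~(ii). Since they are affine in $L$, a partition of unity gives a global solution.

Let $\pi$ be the projection onto $M$ of a tubular neighbourhood of $P(M)$ whose fibres lie in the affine spaces $P(x)+\ker L_x$. Then $\pi\circ P=\id$ and $D\pi(P(x))=L_x$. For $\Lambda>0$, define
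\begin{align*}
Z(\xi)=V(\pi(\xi))-\Lambda\bigl(\xi-P(\pi(\xi))\bigr).
\end{align*}
Clearly $Z\circ P=V$, so the flow on $P(M)$ is conjugate to the flow of $F$ for every $\Lambda$. Along $P(M)$, the derivative of $\xi-P(\pi(\xi))$ vanishes on tangent vectors and induces the identity on the quotient. Hence $\nu_t$ is $e^{-\Lambda t}$ times the corresponding map for $\Lambda=0$. We fix $\Lambda$ so large that \eqref{eq:na} holds. This proves (i).

At $P(x)$ we have $-DZ=\Lambda I-WL$ with $W=DV+\Lambda\,DP$. For any linear map $W:T_xM\to\R^k$, the matrix $\Lambda I-WL$ is invertible if and only if $\Lambda\id-LW$ is. In our case the latter equals $R$, so $DZ$ is invertible along $P(M)$. Since $Z$ is also injective on the compact set $P(M)$, statement (ii) holds on a small enough neighbourhood.

To prove (iii), move $W$ linearly to $DP\,(\Lambda\id-R)$. This does not change $LW$. Then deform $R$ to $\id$, and on to $\Lambda\id$, through automorphisms. The matrix $\Lambda I-WL$ stays invertible and ends at $\Lambda I$, which is joined to $I$ by scalar matrices.
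\end{proof}

The last step turns the homotopy into a stable fast system.

\begin{lemma}\label{lem:lag}
For every $\eps>0$, there is a lag system that $\eps$-realizes $F$.
\end{lemma}
\begin{proof}
Let $\Phi$ be the inverse of $Z$. For $x\in M$, put
\begin{align*}
B(x)=-D(\log\Phi)(V(x))=\diag(P(x))^{-1}\bigl(-DZ(P(x))\bigr)^{-1}.
\end{align*}
By Lemma~\ref{lem:extension}~(iii), there is a homotopy $B^t$ of smooth maps $M\to GL_k(\R)$ with $B^0=I$ and $B^1=B$. Choose $r\geq2$ so large that all the matrices $B_l=B^{l/r}(B^{(l-1)/r})^{-1}$, $l=1,\dots,r$, satisfy $\|B_l-I\|<1$ on $M$. Then $B=B_r\cdots B_1$, and the eigenvalues of each $B_l$ have positive real parts.

The polynomials $(1+\lambda)^{r-l}-1$ with $1\leq l\leq r-1$ form a basis of the polynomials of degree less than $r$ that vanish at $0$. Hence there are unique matrices $C_l$, smooth on $M$, with
\begin{align}\label{eq:poly}
\bigl((1+\lambda)^r-1\bigr)I+B-\sum_{l=1}^{r-1}\bigl((1+\lambda)^{r-l}-1\bigr)C_l=(\lambda I+B_r)\cdots(\lambda I+B_1).
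\end{align}
Since $V=Z\circ P$ is an embedding, we can regard the $C_l$ as functions on $V(M)$ and extend them smoothly to $\R^k$. Choose a smooth $\Psi$ such that
\begin{align*}
\Psi(s)=\log\Phi(s_r)+s_r+\sum_{l=1}^{r-1}C_l(s_r)(s_l-s_r)
\end{align*}
whenever $s_r$ is near $V(M)$.

We apply Lemma~\ref{lem:singular} to the ODE~\eqref{eq:lag}, with slow variable $\xi$, fast variable $s$ and small parameter $\theta$. For $\xi$ near $P(M)$, the point $s_1=\dots=s_r=Z(\xi)$ gives $v=Z(\xi)$ and is an equilibrium of the fast system. The reduced equation is therefore $\dot\xi=Z(\xi)$, which realizes $F$ without error.

Let $\xi\in P(M)$, and let $(h_1,\dots,h_r)$ be an eigenvector of the fast Jacobian with eigenvalue $\lambda$. The equations for $l\geq2$ give $h_l=(1+\lambda)^{r-l}h_r$. In particular, $h_r\neq0$. The equation for $l=1$ reads
\begin{align*}
(1+\lambda)^rh_r=(I-B)h_r+\sum_{l=1}^{r-1}C_l(h_l-h_r).
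\end{align*}
Thus the matrix \eqref{eq:poly} annihilates $h_r$, and $-\lambda$ is an eigenvalue of some $B_l$. So $\operatorname{Re}\lambda<0$, and Lemma~\ref{lem:singular} gives the assertion for small $\theta$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix a lag system as in Lemma~\ref{lem:lag} and a compact neighbourhood $K$ of its invariant manifold. We write $s_{jl}$ for the $j$th component of $s_l$. Choose $b>0$ so large that $b+v_j>0$ and
\begin{align*}
u_{jl}:=b+s_{jl}>0
\end{align*}
on $K$ for all $j$ and $l$. We use $u=(u_{jl})\in\R_+^{kr}$ in place of $s$.

The binomial relations of a bimolecular network will provide products and quotients of positive affine functions of $u$. The next lemma, a variant of the ridge function argument in \cite{LLPS93}, shows that these suffice.

\begin{lemma}\label{lem:dense}
Let $\mathcal B\subseteq\R_+^{kr}$ be a compact box. The functions
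\begin{align*}
\gamma+\sum_{i=1}^q\log\frac{1+\alpha_i\cdot u}{1+\beta_i\cdot u}\qquad\text{with }\gamma\in\R,\ q\geq1,\ \alpha_i,\beta_i\in\R_{\geq0}^{kr}
\end{align*}
are dense in $C^1(\mathcal B)$.
\end{lemma}
\begin{proof}
These functions form an additive group, and so does their closure. For $\alpha>0$, $t\in\R$ and a coordinate vector $e$, we have
\begin{align*}
q\log\frac{1+(\alpha+te/q)\cdot u}{1+\alpha\cdot u}\longrightarrow\frac{t\,e\cdot u}{1+\alpha\cdot u}\quad\text{in }C^1(\mathcal B)\text{ as }q\to\infty .
\end{align*}
So the closure contains the closed linear span of the constants and the functions $e\cdot u/(1+\alpha\cdot u)$. This span contains all partial derivatives of these functions with respect to $\alpha$. Letting $\alpha\to0$, we find that it contains every monomial in $u$. Polynomials are dense in $C^1(\mathcal B)$.
\end{proof}

By Lemmata~\ref{lem:dense} and \ref{lem:regular}, we may assume that
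\begin{align}\label{eq:Psi}
\Psi_j=\gamma_j+\sum_{i=1}^q\log\frac{1+\alpha_{ji}\cdot u}{1+\beta_{ji}\cdot u}\quad\text{for }j=1,\dots,k,
\end{align}
that the lag system still $\eps$-realizes $F$ on a manifold in the interior of $K$, and that still $b+v_j>0$ on $K$. Terms with $\alpha_{ji}=\beta_{ji}=0$ make $q$ independent of $j$.

\subsection{The network}

The construction has three more parameters: a small number $\rho>0$, a large integer $G>b/2$, and a small number $\mu>0$. They are chosen in this order. Put $\omega=2(q+G)$. For $j=1,\dots,k$, the species and their concentrations are
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
species & range & concentration\\ \hline
$\mathsf X_j$ & & $\xi_j/G$\\
$\mathsf H_{jl}$ & $1\leq l\leq r$ & $\theta\,2^{1-l}u_{jl}$\\
$\mathsf U_{ji}$ & $1\leq i\leq\omega-1$ & $\mu\,p_{ji}$\\
$\mathsf S_i$ & $1\leq i\leq 2k$ & $\mu\,\sigma_i$
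\end{tabular}
\end{center}
The complexes are the zero complex $0$, the single species $\mathsf H_{jl}$, and
\begin{align*}
\mathsf C_{ji}&=\mathsf U_{j,i-1}+\mathsf U_{ji}\quad(1\leq i\leq\omega), &&\text{where }\mathsf U_{j0}=\mathsf X_j\text{ and }\mathsf U_{j\omega}=0,\\
\mathsf D_i&=\mathsf S_i+\mathsf S_{i+1}\quad(0\leq i\leq 2k), &&\text{where }\mathsf S_0=\mathsf S_{2k+1}=0 .
\end{align*}
There are $n=k(\omega+r+2)$ species and $n+2$ complexes, each with at most two molecules. The nonzero complexes other than $\mathsf D_0$ form a basis of $\R^n$. The only linear relation among the nonzero complexes is $\sum(-1)^i\mathsf D_i=0$.

We specify each reaction by its flux. In every case the flux is a constant multiple of the monomial of the source complex, so it determines a rate constant. Reactions with zero flux are omitted, and we set $p_{j\omega}=\sigma_{2k+1}=1$.

\begin{enumerate}[(a)]
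\item The complex $\mathsf C_{ji}$ receives the total flux $I_{ji}$, where
\begin{align*}
I_{j,2i-1}&=\rho(1+\alpha_{ji}\cdot u), & I_{j,2i}&=\rho(1+\beta_{ji}\cdot u) &&\text{for }1\leq i\leq q,\\
I_{j,2i-1}&=2, & I_{j,2i}&=2 &&\text{for }q<i\leq q+G.
\end{align*}
The constant term is the flux of a reaction from $0$. The term with $u_{j'l}$ is the flux of a reaction from $\mathsf H_{j'l}$.
\item One reaction leaves $\mathsf C_{ji}$. Its flux is
\begin{align*}
z_{j1}=e^{-\gamma_j}\xi_jp_{j1},\qquad z_{ji}=p_{j,i-1}p_{ji}\quad\text{for }i\geq2 .
\end{align*}
It leads to $\mathsf D_{2j}$ if $i$ is even and $i>2q$, and to $0$ otherwise.
\item The reaction $0\to\mathsf D_0$ has flux $2G-b$. For $j=1,\dots,k$, the reaction $\mathsf D_{2j-1}\to0$ has flux $\sigma_{2j-1}\sigma_{2j}$, and $\mathsf D_{2j}\to\mathsf H_{j1}$ has flux $\sigma_{2j}\sigma_{2j+1}$.
\item For $l<r$, the reaction $\mathsf H_{jl}\to\mathsf H_{j,l+1}$ has flux $2^{-l}u_{jl}$. For every $l$, the flux of $\mathsf H_{jl}\to0$ is chosen so that the total flux out of $\mathsf H_{jl}$ is $2^{1-l}u_{jl}$.
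\end{enumerate}
We fix $\rho$ so small that the reactions in (a) take a total flux of less than $2^{-l}u_{jl}$ out of each $\mathsf H_{jl}$. Then (d) is possible. This choice does not depend on $G$.

The roles of these reactions are as follows. The chain $\mathsf C_{j1},\dots,\mathsf C_{j\omega}$ computes $v_j$ and sends $G$ copies of $2+v_j/G$ to $\mathsf D_{2j}$. The chain of the $\mathsf D_i$ subtracts a constant from their sum. The species $\mathsf H_{jl}$ delay the result and feed it back. The pair $0\to\mathsf S_1$, $\mathsf S_1+\mathsf S_2\to0$ is the antithetic motif of \cite{BGK16}.

Let $f_{ji}=I_{ji}-z_{ji}$ be the net flux into $\mathsf C_{ji}$. The net fluxes into the $\mathsf D_i$ are
\begin{align*}
g_0=2G-b,\qquad g_{2j-1}=-\sigma_{2j-1}\sigma_{2j},\qquad g_{2j}=\sum_{i=q+1}^{q+G}z_{j,2i}-\sigma_{2j}\sigma_{2j+1}.
\end{align*}
By \eqref{eq:monomial}, the mass-action system is
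\begin{align}
\dot\xi_j&=Gf_{j1}, &\theta\dot u_{j1}&=\sigma_{2j}\sigma_{2j+1}-u_{j1}, &\theta\dot u_{jl}&=u_{j,l-1}-u_{jl}\quad(l\geq2),\label{eq:slow}\\
\mu\dot p_{ji}&=f_{ji}+f_{j,i+1}, &\mu\dot\sigma_i&=g_{i-1}+g_i .\label{eq:fast}
\end{align}
The right hand sides do not depend on $\mu$.

\subsection{The fast variables}

\begin{lemma}\label{lem:fast}
For $G$ large enough, the ODE~\eqref{eq:fast} has a positive equilibrium $(p,\sigma)$ that depends smoothly on $(\xi,u)$ in a neighbourhood of $K$, and the following statements hold.
\begin{enumerate}[(i)]
\item All eigenvalues of its Jacobian with respect to $(p,\sigma)$ are negative.
\item Substituting this equilibrium into \eqref{eq:slow} gives a vector field that converges to the lag system in $C^1(K)$ as $G\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
We solve the equilibrium equations in terms of the monomials, in which they are linear. The equations for $p_{j1},\dots,p_{j,\omega-1}$ say that $f_{ji}=(-1)^{i-1}v^G_j/G$ for some number $v_j^G$. Equivalently,
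\begin{align}\label{eq:z}
z_{j,2i-1}=I_{j,2i-1}-v^G_j/G\quad\text{and}\quad z_{j,2i}=I_{j,2i}+v^G_j/G .
\end{align}
Positive numbers $z_{j2},\dots,z_{j\omega}$ determine positive $p_{j,\omega-1},\dots,p_{j1}$ successively and smoothly. The remaining equation $z_{j1}=e^{-\gamma_j}\xi_jp_{j1}$ is then equivalent to the binomial relation
\begin{align*}
\prod_{i=1}^{q+G}\frac{z_{j,2i-1}}{z_{j,2i}}=e^{-\gamma_j}\xi_j .
\end{align*}
Inserting \eqref{eq:z}, we obtain
\begin{align}\label{eq:implicit}
\log\xi_j=\gamma_j+\sum_{i=1}^q\log\frac{\rho(1+\alpha_{ji}\cdot u)-v^G_j/G}{\rho(1+\beta_{ji}\cdot u)+v^G_j/G}+G\log\frac{2-v^G_j/G}{2+v^G_j/G}.
\end{align}
View the right hand side as a function of $u$ and of a real variable $v_j^G$. By \eqref{eq:Psi}, it converges to $\Psi_j-v^G_j$ as $G\to\infty$, uniformly with all derivatives on compact sets. It is strictly decreasing in $v_j^G$. By the implicit function theorem, \eqref{eq:implicit} has a smooth solution $v_j^G(\xi,u)$ near $K$ for large $G$, and
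\begin{align}\label{eq:conv}
v_j^G\longrightarrow\Psi_j-\log\xi_j=v_j\quad\text{in }C^1(K).
\end{align}
In particular, the numbers in \eqref{eq:z} and $b+v_j^G$ are positive for large $G$.

The equations for $\sigma$ say that $g_i=(-1)^i(2G-b)$. By \eqref{eq:z}, the flux into $\mathsf D_{2j}$ is $2G+v_j^G$. Hence they are equivalent to
\begin{align*}
\sigma_{2j-1}\sigma_{2j}=2G-b\quad\text{and}\quad\sigma_{2j}\sigma_{2j+1}=b+v^G_j\quad\text{for }j=1,\dots,k .
\end{align*}
These determine positive $\sigma_{2k},\dots,\sigma_1$ successively and smoothly. The ODE~\eqref{eq:slow} becomes
\begin{align*}
\dot\xi_j=v_j^G,\qquad\theta\dot u_{j1}=b+v_j^G-u_{j1},\qquad\theta\dot u_{jl}=u_{j,l-1}-u_{jl}\quad(l\geq2).
\end{align*}
Since $u_{jl}=b+s_{jl}$, statement (ii) follows from \eqref{eq:conv}.

For fixed $(\xi,u)$, the equations for $p_j=(p_{ji})_i$ involve no other fast variables. So the Jacobian in (i) is block triangular, with one diagonal block for each $p_j$ and one for $\sigma$. The block of $p_j$ is
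\begin{align*}
-Y_j\diag(z_{j1},\dots,z_{j\omega})\,Y_j^{\mathsf T}\diag(p_j)^{-1},
\end{align*}
where the columns of $Y_j$ are the $\mathsf U$-parts of $\mathsf C_{j1},\dots,\mathsf C_{j\omega}$. The matrix $Y_j$ has full row rank, so this block is similar to a negative definite symmetric matrix. The block of $\sigma$ has the same form, built from the linearly independent complexes $\mathsf D_1,\dots,\mathsf D_{2k}$ and the fluxes out of them. This proves (i).
\end{proof}

By Lemma~\ref{lem:fast}~(ii) and Lemma~\ref{lem:regular}, we can fix $G$ so that the reduced system $\eps$-realizes $F$. By Lemma~\ref{lem:fast}~(i) and Lemma~\ref{lem:singular}, we can then fix $\mu$ so that the mass-action system \eqref{eq:slow}--\eqref{eq:fast} $\eps$-realizes $F$ on a manifold in $\R^n_+$.

\subsection{Reversibility and mass conservation}

The last two modifications are standard in the theory of inheritance \cite{Ba18,BBH22}.

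First, add all missing reactions between the $n+2$ complexes. If their rate constants are small enough, the system still $\eps$-realizes $F$, by Lemma~\ref{lem:regular}. The graph is now complete, so the network is reversible and has one linkage class. Further, $\mathcal S=\R^n$, and thus $\delta=(n+2)-1-n=1$.

Second, add a species $\mathsf E$ and replace each complex $y$ by $y+(2-|y|)\mathsf E$, where $|y|$ is the sum of the entries of $y$. Now every complex has exactly two molecules. The new stoichiometric subspace is the hyperplane of vectors with sum zero in $\R^{n+1}$. Its dimension is $n$, so the deficiency is still one. For $T>0$, replace each rate constant $\kappa_{ij}$ by $\kappa_{ij}T^{|y_i|-2}$. On the class with total concentration $T$, in the coordinates $x\in\R_+^n$ of the old species, the fluxes are
\begin{align*}
\kappa_{ij}\,x^{y_i}\bigl(1-|x|/T\bigr)^{2-|y_i|}.
\end{align*}
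As $T\to\infty$, they converge to the old fluxes in $C^1$ on compact sets. So the system on this class $\eps$-realizes $F$ for large $T$.

The vector field is homogeneous of degree two. Dividing all concentrations by $T$ and multiplying all rate constants by $T$ therefore carries this system to the simplex of total concentration one. Finally, by Lemma~\ref{lem:regular}, the conclusion persists for all nearby rate constants. This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Examples}

Unless we say otherwise, the systems below have the properties (i) and (ii) of Theorem~\ref{thm:main}, and the behaviour described holds for an open set of rate constants.

\subsection{Limit cycles and chaos}

Let $M$ be a disjoint union of circles, and let $F$ have no zero. For small $\eps$, each component of $N$ is a hyperbolic, asymptotically stable periodic orbit. Hence deficiency-one systems can have any number of stable limit cycles in one stoichiometric class. With a disjoint union of suspensions of a hyperbolic automorphism of the $2$-torus, we get any number of chaotic attractors. Indeed, these are transitive Anosov flows, and so they are structurally stable.

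More generally, consider a smooth vector field on $\R^d$ with a hyperbolic attractor $\mathcal A$ that contains no equilibrium. Regard a neighbourhood of $\mathcal A$ as a subset of the torus $\mathbb T^d$, and extend the field to a smooth field $F_0$ on $\mathbb T^d$. Choose a smooth function $\chi$ that equals $1$ near $\mathcal A$ and vanishes at all zeros of $F_0$. Then
\begin{align*}
\dot x=F_0(x),\qquad\dot\phi=1-\chi(x)-\chi(x)\sin\phi
\end{align*}
has no equilibrium on $\mathbb T^{d+1}$, and $\mathcal A\times\{0\}$ is a hyperbolic attractor for it. Hyperbolic attractors persist under $C^1$-small perturbations, up to topological equivalence \cite{HPS77}. Thus every such $\mathcal A$ occurs as an attractor of a deficiency-one system.

\subsection{Flows with equilibria}

By the Poincar\'e--Hopf theorem, a zero as in (H) can only lie on a component of $M$ of even dimension and Euler characteristic one. For example, take a flow on a disc that points inward along the boundary and has a single equilibrium, with positive Jacobian determinant. Attaching a M\"obius band extends it to the projective plane without further equilibria. So Theorem~\ref{thm:main} applies to every such phase portrait.

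An arbitrary $F$ is covered after multiplication by a circle, because the field $(F,1)$ on $M\times\mathbb T^1$ has no zero. Hyperbolic equilibria of $F$ then appear as periodic orbits.

On the other hand, by Lemma~\ref{lem:det}, a hyperbolic positive equilibrium of a system of deficiency-one type has an unstable manifold of even dimension. A geometric Lorenz attractor contains a hyperbolic equilibrium with a one-dimensional unstable manifold. Therefore, no system of deficiency-one type has such an attractor in a positive stoichiometric class.

\subsection{One inflow reaction}

At the end of Section~\ref{sec:proof}, add only those missing reactions that do not involve $\mathsf D_0=\mathsf S_1$, and do not add the species $\mathsf E$. The resulting system still $\eps$-realizes $F$. Deleting the reaction $0\to\mathsf S_1$ from it leaves a reversible bimolecular network with $n+1$ affinely independent complexes and one linkage class. This network has deficiency zero, so its equilibrium is globally asymptotically stable for all rate constants \cite{An11}. Thus a constant inflow of a single species is enough to take such a network from global stability to any of the dynamics above.

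\appendix
\section{Normally attracting manifolds}\label{app}

We use two theorems of invariant manifold theory.

The first is the persistence theorem \cite{Fen71,HPS77}. Let $N$ be a closed invariant $C^1$ manifold of a $C^1$ vector field $f$, and assume \eqref{eq:na}. Then every vector field sufficiently $C^1$-close to $f$ near $N$ has an invariant $C^1$ manifold that is $C^1$-close to $N$ and is again normally attracting.

\begin{lemma}\label{lem:regular}
Assume that $f$ $\eps$-realizes $F$ on $N$, and let $K$ be a compact neighbourhood of $N$. Then every vector field sufficiently close to $f$ in $C^1(K)$ $\eps$-realizes $F$ on a manifold in the interior of $K$.
\end{lemma}
\begin{proof}
Let $N'$ be the perturbed manifold, and keep the same $\pi$. Then $\pi|_{N'}$ is a diffeomorphism onto $M$, and its inverse is $C^1$-close to that of $\pi|_N$. Since $\pi$ is smooth, the field $\widetilde F$ in \eqref{eq:Ftilde} changes little in $C^1$. The inequality in \eqref{eq:Ftilde} is strict, so it persists.
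\end{proof}

The second is Fenichel's theorem on slow manifolds \cite{Fen79}. Consider a smooth system
\begin{align}\label{eq:sp}
\dot x=f(x,y),\qquad\mu\dot y=g(x,y).
\end{align}
Let $h$ be smooth with $g(x,h(x))=0$. Assume that all eigenvalues of $\partial_yg(x,h(x))$ have negative real parts for $x$ in a compact set $K$. Then for small $\mu>0$ there is a locally invariant manifold $y=h_\mu(x)$ over $K$, with $h_\mu\to h$ in $C^2$ as $\mu\to0$. Along orbits in this manifold, the linearized flow contracts the quotient by its tangent bundle at an exponential rate at least $a_0/\mu$, where $a_0>0$ does not depend on $\mu$.

\begin{lemma}\label{lem:singular}
Assume that the reduced system $\dot x=f(x,h(x))$ $\eps$-realizes $F$ on $N$, and that all eigenvalues of $\partial_yg(x,h(x))$ have negative real parts for $x\in N$. Then for all small $\mu>0$, the ODE~\eqref{eq:sp} $\eps$-realizes $F$ on a manifold close to the graph of $h$ over $N$.
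\end{lemma}
\begin{proof}
The eigenvalue condition holds on a compact neighbourhood $K$ of $N$. On the slow manifold over $K$, the dynamics is $\dot x=f(x,h_\mu(x))$, which converges to the reduced system in $C^1(K)$. By Lemma~\ref{lem:regular}, it $\eps$-realizes $F$ on some $N_\mu$. The graph of $h_\mu$ over $N_\mu$ is invariant for \eqref{eq:sp}, and the map $(x,y)\mapsto\pi(x)$ gives the same field $\widetilde F$.

It remains to check \eqref{eq:na} for this graph. The map $\nu_t$ is block triangular. One diagonal block acts on the directions within the slow manifold, and it satisfies \eqref{eq:na}. The other contracts at a rate at least $a_0/\mu$. The rates of the linearized flow tangent to $N_\mu$ are bounded independently of $\mu$. Hence, for small $\mu$, variation of constants gives \eqref{eq:na} for the whole map $\nu_t$.
\end{proof}

\end{document}
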